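\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{The relaxation of the 1D polytropic Euler equations\\ with one entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $\gamma>1$ we determine the weak closure of the set of bounded, vacuum-free, energy-conserving solutions of the 1D isentropic Euler equations with pressure $\rho^\gamma$. It is described by the conservation laws and two explicit pointwise inequalities, which leave the energy flux completely free. In particular, we compute the whole rank-one convex hull of the constitutive set of Kirchheim, M\"uller and \v{S}ver\'ak, previously understood only near the set itself, and prove that it equals the quasiconvex and polyconvex hulls. The proof amplifies small oscillations along Hugoniot curves and then runs convex integration on merely measurable subsolutions. As consequences, every smooth positive solution of the continuity equation is a weak limit of Euler flows, and an arbitrarily weak shock can produce any prescribed mean state anywhere at positive times.
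\end{abstract}

\section{Introduction and main results}

We study the isentropic Euler equations of a polytropic gas in one space dimension, together with the conservation of energy,
\begin{subequations}\label{eq:E}
\begin{align}
\partial_t\rho+\partial_x(\rho u)&=0,\label{eq:E:1}\\
\partial_t(\rho u)+\partial_x(\rho u^2+\rho^\gamma)&=0,\label{eq:E:2}\\
\partial_tE+\partial_x((E+\rho^\gamma)u)&=0,\label{eq:E:3}
\end{align}
\end{subequations}
on an open set $\Omega\subseteq\R^2$ of points $(t,x)$. Here $\rho>0$ is the density, $u$ is the velocity, $\gamma>1$ is the adiabatic exponent, and $E=\frac12\rho u^2+\frac{1}{\gamma-1}\rho^\gamma$. A \textit{solution} always means a distributional solution with $\rho,1/\rho,u\in L^\infty$. The energy is the physical convex entropy of \eqref{eq:E:1}--\eqref{eq:E:2}, so these solutions are admissible for that entropy. Our subject is a problem rooted in the work of Tartar \cite{Tartar79} and DiPerna \cite{DiPerna85}: which relations between the conserved quantities and their fluxes survive weak convergence, when only the physical entropy is available?

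To formulate it, we collect these quantities in a vector $z=(\rho,m,S,E,Q)$. Then \eqref{eq:E} consists of the linear system
\begin{equation}\label{eq:L}
\partial_t\rho+\partial_xm=0,\qquad
\partial_tm+\partial_xS=0,\qquad
\partial_tE+\partial_xQ=0,
\end{equation}
and the pointwise constraint $z\in K$, where
$$
K:=\Big\{\big(\rho,\ \rho u,\ \rho u^2+\rho^\gamma,\ E,\ (E+\rho^\gamma)u\big)\,:\,\rho>0,\ u\in\R,\ E=\tfrac12\rho u^2+\tfrac{\rho^\gamma}{\gamma-1}\Big\}.
$$
If the entire family of entropies is used, no oscillations are possible. This was discovered by DiPerna \cite{DiPerna83}, and the range of exponents was completed by Lions, Perthame, Tadmor and Souganidis \cite{LPT94,LPS96}.

\begin{thm}[Compensated compactness]\label{thm:CC}
Let $(\rho_n,u_n)$ be uniformly bounded weak solutions of \eqref{eq:E:1}--\eqref{eq:E:2} which satisfy the entropy inequality for every convex weak entropy. Then a subsequence of $(\rho_n,\rho_nu_n)$ converges almost everywhere.
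\end{thm}

Larger physical systems do not have such a family. For this reason Kirchheim, M\"uller and \v{S}ver\'ak \cite[Section 7]{KMS03} proposed the Lagrangian form of \eqref{eq:E} as a model case, to be studied through the geometry of $K$ in matrix space. We identify $z$ with the $3\times2$ matrix whose rows are $(-m,\rho)$, $(-S,m)$ and $(-Q,E)$, so that \eqref{eq:L} says that $z$ is locally a gradient. The rank-one convex hull $K^{rc}$ is the set of matrices $X$ for which there is a compact $K'\subset K$ such that $f(X)\leq\max_{K'}f$ for every rank-one convex $f:\R^{3\times2}\to\R$. The quasiconvex and polyconvex hulls are defined in the same way, and
$$K\subseteq K^{rc}\subseteq K^{qc}\subseteq K^{pc}.$$
It was asked in \cite{KMS03} whether the rank-one convex hull is locally trivial. Lorent and Peng \cite{LP26} have just shown that it is not, for general pressure laws. In our setting their result has the following consequence.

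\begin{thm}[Lorent--Peng's local flexibility]\label{thm:LP}
Every neighborhood of a point of $K$ contains points of $K^{rc}\setminus K$.
\end{thm}

They also construct non-trivial solutions of small oscillation with affine boundary potentials. Their argument is a Taylor expansion at a point of $K$, and it leaves open what the hull and the weak closure actually are.

The first main result of this paper determines the hull. Given $z\in\R^5$ with $\rho>0$, we call $P:=S-m^2/\rho$ its \textit{effective pressure}. Let $\cH$ be the set of all $z$ with $\rho,P>0$ for which there is a number $\varepsilon$ such that
\begin{equation}\label{eq:H}
2E-S=(3-\gamma)\rho\,\varepsilon,
\qquad\qquad
\rho^{\gamma-1}<(\gamma-1)\varepsilon<P^{1-1/\gamma}.
\end{equation}
We write $\overline{\cH}$ for the set defined by the corresponding non-strict inequalities. The energy flux $Q$ does not appear in \eqref{eq:H}.

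\begin{thm}\label{thm:hull}
For every $\gamma>1$,
$$K^{rc}=K^{qc}=K^{pc}=K\cup\cH.$$
\end{thm}

The second main result identifies the weak closure. We call \textit{subsolution} a field $z\in L^\infty(\Omega;\R^5)$ with $1/\rho\in L^\infty$ which solves \eqref{eq:L} and takes values in $\overline{\cH}$. It is \textit{strict} if it takes values in a compact subset of $\cH$. No continuity is required. We write $z_n\rightharpoonup z$ if $z_n\to z$ weakly* in $L^\infty$ and $1/\rho_n$ is uniformly bounded.

\begin{thm}\label{thm:relax}
Let $\gamma>1$ and let $\Omega\subseteq\R^2$ be open. The set of subsolutions is the smallest set which contains all solutions of \eqref{eq:E} and is closed under $\rightharpoonup$. Moreover, for every strict subsolution $z$ there are solutions $z_n\rightharpoonup z$ with the same boundary values, in the sense that $z_n-z$, extended by zero, solves \eqref{eq:L} in $\R^2$.
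\end{thm}

In contrast with Theorem \ref{thm:CC}, no equation of motion is left for the mean flow.

\begin{cor}\label{cor:any}
Let $\rho>0$ and $u$ be smooth on a compact rectangle and satisfy the continuity equation \eqref{eq:E:1}. Then there are solutions $(\rho_n,u_n)$ of \eqref{eq:E} in its interior, with $\rho_n,1/\rho_n,u_n$ uniformly bounded, such that $(\rho_n,\rho_nu_n)\to(\rho,\rho u)$ weakly*.
\end{cor}

The third main result shows that the large states in $\cH$ also occur in the Cauchy problem, even for small data.

\begin{thm}\label{thm:shock}
Let $\gamma>1$, and let $(\rho_\pm,u_\pm)$ be two distinct states joined by an admissible shock of \eqref{eq:E:1}--\eqref{eq:E:2}. Fix $\rho_*>0$, $u_*\in\R$ and a non-empty open set $O\subseteq(0,\infty)\times\R$. There is a solution of \eqref{eq:E} on $(0,\infty)\times\R$ with Riemann datum $(\rho_\pm,u_\pm)$, equal to this datum outside a cone $\{|x|\leq ct\}$, such that the averages of $\rho$ and $\rho u$ over some disc in $O$ are $\rho_*$ and $\rho_*u_*$.
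\end{thm}

Some comments on these statements are in order.
\begin{enumerate}[(i)]
\item The set in \cite{KMS03} is written in Lagrangian coordinates. We prove Theorem \ref{thm:hull} in that form as well (Corollary \ref{cor:lagrangian}).
\item The number $\varepsilon$ is the mean specific internal energy of the oscillations. For $\gamma=3$ it drops out, and $\cH=\{2E=S,\ P>\rho^3>0\}$ is convex. For $\gamma\neq3$ the set $\overline{\cH}$ is not convex: the midpoint of two states of $K$ at rest with different densities violates the last inequality in \eqref{eq:H}.
\item A solution of \eqref{eq:E} solves the complete $3\times3$ Euler system of an ideal gas, with constant specific entropy $s$. It satisfies all the inequalities $\partial_t(\rho f(s))+\partial_x(\rho uf(s))\geq0$ as equalities. Hence Corollary \ref{cor:any} holds for entropy solutions of the complete system.
\item By Theorem \ref{thm:shock}, the physical entropy gives no bound for $\rho$, $1/\rho$, $u$, or the speed of propagation in terms of the initial datum.
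\item Unlike the local result of \cite{LP26}, ours are restricted to polytropic pressures, because the proof uses their scaling symmetry. The $L^\infty$ bounds of our solutions depend on the range of the subsolution, and we do not estimate them.
\end{enumerate}

\section{Brief background}

This section places the results in the literature and indicates which ingredients of the proof were already available.

\subsection{Compactness with few entropies}

DiPerna \cite{DiPerna85} proved that two entropies are enough to exclude small oscillations in the genuinely nonlinear Lagrangian system. With the energy alone, Lorent and Peng \cite{LP19} showed that the polyconvex hull is non-trivial. On the other hand, the usual finite sources of laminates are absent. The set has no rank-one connections and no $T_4$ configurations \cite{LP20} (see also \cite{KS22}), no $T_5$ configurations \cite{JT22}, and indeed no $T_N$ configurations for any $N$ \cite{Krupa26}. Theorem \ref{thm:hull} says that laminates nevertheless fill the entire polyconvex hull.

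\subsection{Convex integration}

We use the method of M\"uller and \v{S}ver\'ak \cite{MS03}, in the language of subsolutions introduced for fluids by De Lellis and Sz\'ekelyhidi \cite{DS09}. Self-similar subsolutions supported in a growing zone were used by Sz\'ekelyhidi \cite{Sz11} for vortex sheets, and by Chiodaroli, De Lellis and Kreml \cite{CDK15} for shocks in two space dimensions. The proof of Theorem \ref{thm:shock} follows that pattern.

In one space dimension, Chen, Vasseur and Yu \cite{CVY24} built non-unique continuous solutions of certain $2\times2$ systems, without an entropy inequality. Krupa \cite{Krupa26} obtained non-unique entropy solutions for a specially designed non-convex pressure. The closest work is \cite{LP26}, which also gives non-uniqueness for some Riemann data. Our starting point, Lemma \ref{lem:local}, is a two-point version of the splitting in \cite[Theorem 4.4]{LP26}. The observation that $\gamma=3$ leads to a linear constraint in Eulerian variables, with a third-order potential, is also in \cite{LP26}. We include proofs of both facts in the form needed here.

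There are two new steps. The first passes from small to arbitrary amplitude. We join a state already known to be in the hull to a point of $K$ by a shock that conserves the energy. The intermediate states are then further from $K$ than either endpoint, and the operation can be repeated indefinitely. The very fast shocks obtained in this way carry any energy flux while hardly changing the other variables. The second step removes the usual continuity assumption on subsolutions. Mollification is not available, since $\cH$ is not convex. Instead we insert a grid of thin layers of high pressure, inside which averaging is allowed.

\subsection{Organization of the paper}

Section \ref{sec:geometry} introduces variables adapted to $\cH$ and proves that \eqref{eq:H} is necessary. Theorem \ref{thm:hull} is proved in Section \ref{sec:hull}. Section \ref{sec:HP} contains the convex integration and the proofs of Theorem \ref{thm:relax} and Corollary \ref{cor:any}. Theorem \ref{thm:shock} is proved in Section \ref{sec:shock}.

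\section{Geometry of subsolutions}\label{sec:geometry}

In this section we describe $\cH$ and its rank-one segments. We put $Z:=\R^5$ if $\gamma\neq3$, and $Z:=\{2E=S\}$ if $\gamma=3$. Then $K\subset\overline{\cH}\subset Z$, and $\cH$ is open in $Z$. The wave cone $\Lambda$ is the set of vectors in $Z$ whose matrix has rank at most one.

\subsection{Lagrangian variables}

We use the specific volume $v=1/\rho$ and the functions
$$
p(v):=v^{-\gamma},\qquad
e(v):=\frac{v^{1-\gamma}}{\gamma-1},\qquad
\tilde e(P):=\frac{P^{1-1/\gamma}}{\gamma-1}.
$$
The first two are strictly convex and the third is strictly concave. They satisfy $e'=-p$, $\tilde e(p(v))=e(v)$ and $\tilde e'(p(v))=v/\gamma$. The set
$$
\cC:=\{Y=(v,P,\varepsilon)\,:\,v,P>0,\ e(v)<\varepsilon<\tilde e(P)\}
$$
is open and convex, and its boundary contains the curve $\Gamma(v):=(v,p(v),e(v))$. We define
\begin{equation}\label{eq:I}
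I(Y):=\frac12Pv+\frac{3-\gamma}{2}\varepsilon,
\end{equation}
so that $I(\Gamma(v))=e(v)$. To each $\zeta=(Y,u,q)$ we associate the state $z(\zeta)$ with components
\begin{equation}\label{eq:z}
\rho=\frac1v,\quad m=\rho u,\quad S=\rho u^2+P,\quad
E=\rho\Big(\frac{u^2}{2}+I\Big),\quad Q=(E+P)u+q.
\end{equation}
This map sends $\Gamma\times\R\times\{0\}$ onto $K$, and $\cC\times\R^2$ onto $\cH$. On $\cC\times\R^2$ it is continuous and open. Indeed, it is a homeomorphism if $\gamma\neq3$, and it becomes one after forgetting $\varepsilon$ if $\gamma=3$.

The Lagrangian counterpart of $z(\zeta)$ is the matrix
$$
X(\zeta):=\begin{pmatrix}-P&u\\ u&v\\ -Pu-q&\frac12u^2+I\end{pmatrix}.
$$
The set of \cite{KMS03} for the stress $a=-p$ is $K_a:=X(\Gamma\times\R\times\{0\})$.

\begin{lemma}[Necessary condition]\label{lem:necessary}
Let $\mu$ be a compactly supported probability measure on $\overline{\cH}$ with barycenter $\bar z$, and suppose that
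$$\int(\rho S-m^2)\dif\mu=\bar\rho\bar S-\bar m^2.$$
Then $\bar z\in\overline{\cH}$. If $\mu$ is supported on $K$, then $\bar z\in K\cup\cH$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the mean with respect to the probability measure $\rho\mu/\bar\rho$. If $\gamma=3$, we choose $\varepsilon=e(v)$ on the support of $\mu$. Clearly $1/\bar\rho=\langle v\rangle$. Since $\rho S-m^2=\rho P$, the hypothesis says that the effective pressure of $\bar z$ is $\langle P\rangle$. Moreover, $2\bar E-\bar S=(3-\gamma)\bar\rho\langle\varepsilon\rangle$. Jensen's inequality gives
$$e(\langle v\rangle)\leq\langle\varepsilon\rangle\leq\tilde e(\langle P\rangle),$$
that is, $\bar z\in\overline{\cH}$. If $\mu$ is supported on $K$, both inequalities are strict unless $v$ is constant $\mu$-a.e. In that case the effective pressure of $\bar z$ equals both $p(v)$ and $p(v)+\rho(\langle u^2\rangle-\langle u\rangle^2)$. Hence $\mu$ is a Dirac mass.
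\end{proof}

\subsection{Arcs}

For a curve $\zeta_\lambda$, $0\leq\lambda\leq1$, we write $[f]=f_1-f_0$.

\begin{definition}
An \textit{arc} is a curve $\zeta_\lambda$ in $\cC\times\R^2$ of one of two kinds. Either $Y$ and $u$ are constant and $q$ is affine in $\lambda$ (a \textit{vertical} arc), or $Y$ is affine in $\lambda$, $[v]\neq0$, and
\begin{equation}\label{eq:arc}
\mathrm{d}u=-\sigma\dif v,\qquad
\mathrm{d}P=-\sigma^2\dif v,\qquad
\mathrm{d}q=\sigma(\mathrm{d}I+P\dif v),
\end{equation}
for some constant $\sigma\neq0$.
\end{definition}

Given $\zeta=(Y,u,q)$ and a segment in $\cC$ through $Y$ with $[P][v]<0$, each of the two choices of $\sigma$ determines an arc through $\zeta$, by integration of \eqref{eq:arc}. The integral of $\mathrm{d}I+P\dif v$ along the segment is the classical Hugoniot function
$$h(Y_0,Y_1):=I(Y_1)-I(Y_0)+\tfrac12(P_0+P_1)(v_1-v_0).$$

\begin{prop}\label{prop:arc}
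Along an arc, $(Y,u,q+Pu)$ is affine in $\lambda$. The map $z$ sends the arc onto a segment with direction in $\Lambda$, and $X$ sends it onto a segment with direction of rank at most one. If the arc is not vertical, then $[q]=\sigma h(Y_0,Y_1)$ and
\begin{equation}\label{eq:bump}
q_\lambda=(1-\lambda)q_0+\lambda q_1+\lambda(1-\lambda)\sigma^3[v]^2.
\end{equation}
\end{prop}

\begin{proof}
The vertical case is clear. Otherwise, \eqref{eq:I} and \eqref{eq:arc} show that the second derivative of $q_\lambda$ is
$$2\sigma[P][v]=-2\sigma^3[v]^2=-2[P][u].$$
This proves \eqref{eq:bump}, and also that $q+Pu$ is affine. By \eqref{eq:arc} the speed $s:=u+\sigma v$ is constant, and so are
$$
m-s\rho=-\sigma,\qquad
S-sm=P-\sigma u,\qquad
Q-sE=Pu+q-\sigma\big(\tfrac12u^2+I\big).
$$
Since $\varepsilon$ is affine in $v$, the product $\rho\varepsilon$ is affine in $\rho$. As $2E=S+(3-\gamma)\rho\varepsilon$, all components of $z$ are affine in $\rho$. Thus $z$ runs over a segment with $[(m,S,Q)]=s[(\rho,m,E)]$, and its direction has rank one. The same identities show that $X$ is affine in $\lambda$, and that the first column of $[X]$ is $-\sigma$ times the second.
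\end{proof}

\subsection{Symmetries}

The set $\cC\times\R^2$ and the family of arcs are invariant under translations of $u$, under the reflection $(u,q)\mapsto(-u,-q)$, and under the scaling
\begin{equation}\label{eq:scaling}
(v,P,\varepsilon,u,q)\mapsto
\big(\ell v,\ \ell^{-\gamma}P,\ \ell^{1-\gamma}\varepsilon,\ \ell^{\frac{1-\gamma}{2}}u,\ \ell^{\frac{1-3\gamma}{2}}q\big),\qquad\ell>0.
\end{equation}
The reflection changes the sign of $\sigma$, and the scaling multiplies it by $\ell^{-(1+\gamma)/2}$.

\section{The hull}\label{sec:hull}

In this section we prove Theorem \ref{thm:hull}. We first find a thin open set whose points can be split all the way down to $K$. We then show that arcs starting from this set reach every point of $\cC\times\R^2$.

\subsection{Small amplitudes}

On $\{P>p(v)\}$ we replace $(P,\varepsilon,q)$ by the scale-invariant coordinates $\delta>0$ and $\kappa,\beta\in\R$ defined by
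\begin{align*}
R&:=P-p(v)=\frac{\gamma(\gamma+1)}{2}v^{-\gamma}\delta^2,\\
N&:=\varepsilon-e(v)-\frac{vR}{\gamma+1}=\frac{\gamma}{6}v^{1-\gamma}\kappa\delta^3,\\
q&=\gamma^{3/2}v^{\frac{1-3\gamma}{2}}\beta\delta^2.
\end{align*}
For a small $\delta_0=\delta_0(\gamma)>0$ we consider the open set
$$\cU:=\{0<\delta<\delta_0,\ |\kappa|<1,\ |\beta|<\tfrac12\}.$$
On $\cU$ we have
$$
\varepsilon-e(v)=v^{1-\gamma}\big(\tfrac\gamma2\delta^2+O(\delta^3)\big),\qquad
\tilde e(P)-e(v)=v^{1-\gamma}\big(\tfrac{\gamma+1}{2}\delta^2+O(\delta^4)\big).
$$
Hence $\cU\subset\cC\times\R^2$, and
\begin{equation}\label{eq:k}
k:=I-e(v)=\tfrac12vR+\tfrac{3-\gamma}{2}(\varepsilon-e(v))=v^{1-\gamma}\big(\gamma\delta^2+O(\delta^3)\big).
\end{equation}
The implicit constants here and in the next proof depend only on $\gamma$.

\begin{lemma}\label{lem:local}
If $\delta_0$ is small enough, every $\zeta\in\cU$ lies on an arc whose endpoints $\zeta_\pm$ belong to $\cU$ and satisfy
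$$
\delta_\pm\leq\tfrac{9}{10}\delta,\qquad
|\log(v_\pm/v)|\leq C_0\delta,\qquad
|u_\pm-u|\leq C_0v^{\frac{1-\gamma}{2}}\delta,
$$
with $C_0=C_0(\gamma)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $v=1$ and $0\leq\beta<\frac12$. Let $a_-<0<a_+$ be the roots of $a^2=4\kappa a+\frac14$. Let $\langle\cdot\rangle$ be the mean for the probability on $\{-,+\}$ with $\langle a_\pm\rangle=0$. Then $\langle a_\pm^2\rangle=\frac14$ and $\langle a_\pm^3\rangle=\kappa$. Put $g:=e-p/(\gamma+1)$, and define $Y_\pm$ by
$$
v_\pm:=1+a_\pm\delta,\qquad
R_\pm:=R-\langle p(v_\pm)-p(1)\rangle,\qquad
N_\pm:=N-\langle g(v_\pm)-g(1)\rangle.
$$
Then $R_+=R_-$, $N_+=N_-$, and $\langle Y_\pm\rangle=Y$. Since $g''(1)=0$ and $g'''(1)=\gamma$, Taylor's formula gives $R_\pm=\frac34R+O(\delta^3)$ and $N_\pm=O(\delta^4)$. Therefore
$$\delta_\pm^2=\tfrac34\delta^2+O(\delta^3),\qquad\kappa_\pm=O(\delta).$$
Take the arc through $\zeta$ over $[Y_-,Y_+]$ with $\sigma>0$. As $R_+=R_-$, the number $-\sigma^2$ is the slope of a chord of $p$, so $\sigma=\sqrt\gamma+O(\delta)$. Along the arc $\mathrm{d}I+P\dif v=\mathrm{d}k+R\dif v$ and $R=O(\delta^2)$. By \eqref{eq:k},
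$$q_\pm=q+\sigma(k_\pm-k)+O(\delta^3)=\gamma^{3/2}\big(\beta-\tfrac14\big)\delta^2+O(\delta^3).$$
Thus $|\beta_\pm|=\frac43|\beta-\frac14|+O(\delta)\leq\frac13+O(\delta)$, and $\zeta_\pm\in\cU$. The remaining bounds follow from $|a_\pm|<5$ and $u_\pm-u=-\sigma a_\pm\delta$.
\end{proof}

To keep the construction bounded, for $M>0$ we set
$$\cU_M:=\big\{\zeta\in\cU\,:\,\max\{|\log v|,\,|u|\exp(-\gamma M)\}+10C_0\delta<M\big\}.$$
If $\zeta\in\cU_M$, the endpoints in Lemma \ref{lem:local} are again in $\cU_M$. Let $\cG_M$ be the smallest set which contains $\cU_M$ and contains every arc whose endpoints it contains. It is obtained from $\cU_M$ by adding such arcs in countably many rounds. Each round preserves openness, because an arc through $\zeta$ can be moved continuously with $\zeta$, keeping $[Y]$ and $\sigma$ fixed (or $[q]$, if it is vertical). So $\cG_M$ is open. By Proposition \ref{prop:arc} it is bounded, and $|\log v|\leq M$ on it.

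The increasing union $\cG:=\bigcup_M\cG_M$ is the smallest set containing $\cU$ which is closed under arcs. It inherits the three symmetries. Using vertical arcs as well, we can therefore write
$$\cG=\{(Y,u,q)\,:\,Y\in\cC,\ |q|<F(Y)\}$$
for a lower semicontinuous function $F:\cC\to[0,\infty]$. Our aim is to prove that $F\equiv\infty$. We denote by $F^*$ the upper semicontinuous envelope of $F$ on the closure of $\cC$.

\subsection{The Hugoniot curve}

Here we show that $F$ is positive at states arbitrarily far from $\Gamma$. The distance is measured by the scale-invariant ratio $Pv^\gamma$. We put $\theta:=\min\{1,3/\gamma\}$ and $c_0:=\frac{\gamma+1}{2}\theta-1$, which is positive for every $\gamma>1$.

\begin{lemma}\label{lem:hugoniot}
Let $Y_1=(1,A,\varepsilon_1)\in\cC$, so that $A>1$. There is $L>0$ such that $Y_0:=\Gamma(1+L)$ satisfies $h(Y_0,Y_1)=0$. With $p_0:=p(1+L)$, it holds that
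\begin{equation}\label{eq:gain}
\theta\Big(1-\frac1A\Big)\leq L\leq\frac{\gamma+1}{\gamma-1},
\qquad\quad
\gamma AL-(A-p_0)\geq c_0(A-1).
\end{equation}
If moreover $F(Y_1)>0$, then the points $Y_\lambda=(1-\lambda)Y_0+\lambda Y_1$, $0<\lambda<1$, satisfy
\begin{equation}\label{eq:Fstar}
F^*(Y_\lambda)\geq\lambda(1-\lambda)(A-p_0)^{3/2}L^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The concavity of $\tilde e$ gives $0<\varepsilon_1-e(1)<(A-1)/\gamma$. Hence
$$2(I(Y_1)-e(1))=A-1+(3-\gamma)(\varepsilon_1-e(1))\geq\theta(A-1).$$
The equation $h(Y_0,Y_1)=0$ reads
$$(A+p_0)L=2I(Y_1)-2e(1+L).$$
The right side is the larger one at $L=0$ and the smaller one as $L\to\infty$, so a solution $L>0$ exists. The upper bound for $L$ follows from $AL\leq2I(Y_1)\leq A+2\varepsilon_1$ and $\varepsilon_1\leq A/(\gamma-1)$. Since $e(1)-e(1+L)\geq p_0L$, we also get
\begin{equation}\label{eq:Llower}
(A-p_0)L\geq\theta(A-1),
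\end{equation}
which gives the lower bound.

Next, we have the elementary inequality
$$\gamma L\geq(1-p_0)\big(1+\tfrac{\gamma+1}{2}L\big).$$
Indeed, as a function of $V=1+L$, the difference of the two sides vanishes at $V=1$. Its derivative is $\frac{\gamma-1}{2}(1-(\gamma+1)V^{-\gamma}+\gamma V^{-\gamma-1})$, which is non-negative by the weighted AM--GM inequality. Adding $\gamma(A-1)L\geq\frac{\gamma+1}{2}(A-1)L$, we obtain
$$\gamma AL\geq1-p_0+\tfrac{\gamma+1}{2}(A-p_0)L.$$
Together with \eqref{eq:Llower}, this completes the proof of \eqref{eq:gain}.

Suppose now that $F(Y_1)>0$. Choose points $(Y_0^n,0,0)\in\cU$ with $Y_0^n\to Y_0$. Consider the arcs over $[Y_0^n,Y_1]$ which start at these points and have $\sigma_n>0$. Then $\sigma_n^2\to(A-p_0)/L$, and the final value of $q$ is $\sigma_nh(Y_0^n,Y_1)\to0$. For large $n$ both endpoints are in $\cG$, and hence so is the arc. Letting $n\to\infty$ in \eqref{eq:bump} yields \eqref{eq:Fstar}.
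\end{proof}

\begin{prop}\label{prop:hot}
There are points $(1,A,\varepsilon_1)\in\cC$ with $F>0$ and $A$ arbitrarily large.
\end{prop}

\begin{proof}
The set $\cU$ provides one such point, with some $A=A_0>1$. Let $Y_1$ be any such point with $A\geq A_0$. By Bernoulli's inequality and \eqref{eq:gain}, at $Y_{1-\tau}$ we have
$$
Pv^\gamma=(A-\tau(A-p_0))(1+\tau L)^\gamma
\geq A+c_0\tau(A-1)-\gamma\tau^2AL.
$$
As $L$ is bounded, there are $\tau\in(0,1)$ and $c_1>0$, depending only on $\gamma$ and $A_0$, for which this is at least $(1+2c_1)A$. By \eqref{eq:Fstar}, some nearby point has $F>0$ and $Pv^\gamma\geq(1+c_1)A$. We rescale it to $v=1$ by \eqref{eq:scaling} and repeat the argument.
\end{proof}

\subsection{The energy flux $q$}

We now use these states to remove every restriction on $q$.

\begin{lemma}\label{lem:Gamma}
$F^*=\infty$ on $\Gamma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:hugoniot} to the points of Proposition \ref{prop:hot} with $A\to\infty$. Along a subsequence, $L\to L_\infty\in(0,\infty)$. Take $\lambda=A^{-5/4}$. Since $|Y_1-Y_0|=O(A)$, we have $Y_\lambda\to\Gamma(1+L_\infty)$, while the right side of \eqref{eq:Fstar} grows like $A^{1/4}$. Thus $F^*(\Gamma(1+L_\infty))=\infty$. The scaling \eqref{eq:scaling} acts transitively on $\Gamma$, and the claim follows.
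\end{proof}

\begin{lemma}\label{lem:chord}
Every point of $\cC$ lies on a chord of $\Gamma$.
\end{lemma}

\begin{proof}
Fix $v>0$ and $P>p(v)$. For $\sigma>0$, the line through $(v,P)$ with slope $-\sigma^2$ meets the graph of $p$ at exactly two abscissas $v_-<v<v_+$. Write $v=\lambda_-v_-+\lambda_+v_+$ with $\lambda_-+\lambda_+=1$. The corresponding chord of $\Gamma$ passes through $(v,P,\varepsilon(\sigma))$, where $\varepsilon(\sigma):=\lambda_-e(v_-)+\lambda_+e(v_+)$ is continuous.

As $\sigma\to\infty$ we have $v_+\to v$, $v_-\to0$ and $\lambda_-\to0$. Since $\lambda_-p(v_-)\leq P$, also $\lambda_-e(v_-)\leq Pv_-/(\gamma-1)\to0$. Hence $\varepsilon(\sigma)\to e(v)$. As $\sigma\to0$ we have $p(v_-)\to P$, $v_+\to\infty$ and $\lambda_+\to0$. Hence $\varepsilon(\sigma)\to\tilde e(P)$. All intermediate values are therefore attained.
\end{proof}

\begin{prop}\label{prop:all}
$\cG=\cC\times\R^2$.
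\end{prop}

\begin{proof}
Let $Y_0,Y_1\in\cC$ satisfy $[v]\neq0$ and $[P]=-\sigma^2[v]$ with $\sigma>0$. We claim that
\begin{equation}\label{eq:segment}
F(Y_\lambda)\geq\min\{F(Y_0),F(Y_1)\}-\sigma|h(Y_0,Y_1)|,\qquad0\leq\lambda\leq1.
\end{equation}
Let $T\geq0$ be smaller than the right side. Choose $q_0,q_1\in[T,T+\sigma|h|]$ with $q_1-q_0=\sigma h$. The corresponding arc has its endpoints in $\cG$, and $q_\lambda\geq T$ by \eqref{eq:bump}. This proves \eqref{eq:segment}.

Every chord of $\Gamma$ has $[P][v]<0$. By Lemma \ref{lem:Gamma}, its endpoints are limits of points at which $F\to\infty$. Along these sequences $\sigma$ and $h$ remain bounded, so \eqref{eq:segment} gives $F^*=\infty$ on the chord. By Lemma \ref{lem:chord}, the open set $\{F>T\}$ is dense in $\cC$ for every $T$.

Finally, fix $Y\in\cC$. Let $B$ be the open set of vectors $Y'=(v',P',\varepsilon')$ with $v'<-P'<2v'$ and $|Y'|<r$, where $r$ is so small that $Y\pm B\subset\cC$. The two sets $\{Y'\in B:F(Y\pm Y')>T\}$ are open and dense in $B$, so they intersect. Applying \eqref{eq:segment} to the points $Y\pm Y'$ gives $F(Y)\geq T-C$, with $C$ independent of $T$. Hence $F(Y)=\infty$.
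\end{proof}

We put $\cO_M:=z(\cG_M)$. We denote by $K_M$ the compact part of $K$ where $|\log v|\leq M$ and $|u|\leq M\exp(\gamma M)$.

\begin{cor}\label{cor:split}
The sets $\cO_M$ are bounded and open in $Z$, and they increase to $\cH$. For every $z\in\cO_M$ and $\eta>0$, finitely many successive splittings along $\Lambda$-segments contained in $\cO_M$ turn $z$ into points at distance less than $\eta$ from $K_M$.
\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{prop:all}. A point of $\cG_M$ splits along finitely many arcs into points of $\cU_M$. We then apply Lemma \ref{lem:local} repeatedly, and use that $\dist(z(\zeta),K_M)\leq C_M\delta^2$ on $\cU_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
A rank-one convex function $f$ is continuous, and its maximum on a rank-one segment is attained at an endpoint. By Corollary \ref{cor:split}, $f\leq\max_{K_M}f$ on $\cO_M$. Hence $K\cup\cH\subseteq K^{rc}$. Conversely, a point in the polyconvex hull of a compact set is the barycenter of a probability measure on that set which commutes with all minors (see e.g.~\cite{Muller99}). Lemma \ref{lem:necessary} then gives $K^{pc}\subseteq K\cup\cH$.
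\end{proof}

\begin{cor}\label{cor:lagrangian}
$K_a^{rc}=K_a^{qc}=K_a^{pc}=K_a\cup X(\cC\times\R^2)$.
\end{cor}

\begin{proof}
The inclusion $X(\cC\times\R^2)\subseteq K_a^{rc}$ is proved as above, since $X$ also maps arcs to rank-one segments. Conversely, let $\langle\cdot\rangle$ be the mean for a compactly supported probability measure on $K_a$ which commutes with the upper minor. This means that
$$\langle u^2+pv\rangle=\langle u\rangle^2+\langle p\rangle\langle v\rangle.$$
With $Y:=\langle\Gamma(v)\rangle$, formula \eqref{eq:I} gives $\langle\frac12u^2+e\rangle=\frac12\langle u\rangle^2+I(Y)$. So the barycenter is $X(Y,\langle u\rangle,q)$ for some $q$. By Jensen's inequality, $Y\in\cC$ unless $v$ is constant. In that case the displayed identity shows that $u$ is constant too.
\end{proof}

\section{H-principle for bounded subsolutions}\label{sec:HP}

In this section we prove Theorem \ref{thm:relax} and Corollary \ref{cor:any}. Given a bounded open set $U$, a \textit{perturbation in $U$} is a field $w\in L^\infty(\R^2;Z)$ which solves \eqref{eq:L} in $\R^2$ and vanishes a.e.~outside $U$. Testing \eqref{eq:L} with $t$ and $x$ shows that $\int w=0$. A field is \textit{piecewise continuous} if it is continuous on an open set of full measure.

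\subsection{The cutoff}

All our perturbations come from the following localization of solutions of \eqref{eq:L}.

\begin{lemma}\label{lem:cutoff}
Let $B\subset\R^2$ be bounded, open and convex, and let $\chi\in C_c^\infty(B;[0,1])$. To each solution $y\in L^\infty(B;Z)$ of \eqref{eq:L} one can associate a perturbation $T_\chi y$ in $B$ with the following properties.
\begin{enumerate}[(a)]
\item The difference $T_\chi y-\chi y$ is continuous, and vanishes wherever $\chi$ is locally constant.
\item $\|T_\chi y-\chi y\|_{L^\infty}\leq C\big(\frac{1}{|B|}\int_B|y|^3\big)^{1/3}$, where $C$ is unchanged under translations and dilations of $(B,\chi)$.
\item If $y_n\to0$ weakly* in $L^\infty$, then $T_\chi y_n-\chi y_n\to0$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Poincar\'e lemma there are potentials $\Psi\in W^{2,\infty}$ and $\Theta\in W^{1,\infty}$, or $\Phi\in W^{3,\infty}$, such that
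\begin{align*}
y&=(\Psi_{xx},\,-\Psi_{xt},\,\Psi_{tt},\,\Theta_x,\,-\Theta_t)&&\text{if }\gamma\neq3,\\
y&=(\Phi_{xxx},\,-\Phi_{xxt},\,\Phi_{xtt},\,\tfrac12\Phi_{xtt},\,-\tfrac12\Phi_{ttt})&&\text{if }\gamma=3.
\end{align*}
We normalize them so that all derivatives of lower order vanish at a fixed point of $B$. We define $T_\chi y$ by the same formulas, after multiplying the potentials by $\chi$. Then $T_\chi y-\chi y$ is a sum of products of derivatives of $\chi$ with lower order derivatives of the potentials. Every top order derivative appears in $y$, so the lower order ones are bounded in $W^{1,3}(B)$ by $C\|y\|_{L^3}$. The lemma follows from the compact embedding $W^{1,3}(B)\subset C(\overline B)$ and scaling.
\end{proof}

\begin{cor}\label{cor:wave}
Let $[z_0,z_1]$ be a $\Lambda$-segment contained in an open set $\cO\subseteq Z$, and let $z$ be an interior point of the segment. Let $B'\Subset B$ be discs. There is a piecewise continuous perturbation $w$ in $B$ such that $z+w$ takes values in a compact subset of $\cO$, and equals alternately $z_0$ and $z_1$ on arbitrarily thin parallel strips filling $B'$.
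\end{cor}

\begin{proof}
As $z_1-z_0\in\Lambda$, there are plane wave solutions $y_n$ of \eqref{eq:L} with period $1/n$, mean zero, and values $z_0-z$ and $z_1-z$. Take $\chi=1$ on $B'$, and $w=T_\chi y_n$ with $n$ large.
\end{proof}

\subsection{Piecewise continuous fields}

The next statement is the standard convex integration iteration.

\begin{prop}\label{prop:CI}
Let $U$ be bounded and open, and let $z:U\to\cO_M$ be piecewise continuous. There is a perturbation $w$ in $U$ such that $z+w\in K_M$ a.e.~in $U$.
\end{prop}

\begin{proof}
Let $\eta>0$, and suppose first that $z$ is constant and $U$ is a disc. We perform the splittings of Corollary \ref{cor:split} by means of Corollary \ref{cor:wave}, each time on finitely many discs which nearly fill the strips of the previous step. This gives a piecewise continuous perturbation $w$ such that $z+w$ takes values in a compact subset of $\cO_M$, and the mean of $\dist(z+w,K_M)$ is less than $2\eta$.

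In general, we use rescaled copies of such perturbations on small discs centered at points of continuity of $z$. By Vitali's theorem, finitely many disjoint discs cover $U$ up to a set of arbitrarily small measure. We obtain $w$ such that $z+w:U\to\cO_M$ is piecewise continuous and $\int_U\dist(z+w,K_M)$ is as small as we wish. The field $w$ is bounded by the diameter of $\cO_M$ and has mean zero on each disc. By shrinking the discs we can therefore make it arbitrarily close to zero in the weak topology of $L^2$.

We may thus choose $w_1,w_2,\ldots$ successively so that the sums $W_n=w_1+\cdots+w_n$ satisfy $z+W_n\in\cO_M$ and
$$
\int_U\dist(z+W_n,K_M)<2^{-n},\qquad
\Big|\int_Uw_n\cdot W_j\Big|<2^{-n}\quad\text{for all }j<n.
$$
It follows that, for $j<n$,
$$\Big|\,\|W_n-W_j\|_{L^2}^2-\|W_n\|_{L^2}^2+\|W_j\|_{L^2}^2\Big|\leq2^{1-j}.$$
In particular, the bounded sequence $\|W_n\|_{L^2}^2$ converges, and then $W_n$ is Cauchy in $L^2$. Its limit is the required perturbation.
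\end{proof}

\subsection{Measurable subsolutions}

We now reduce an arbitrary strict subsolution to the previous case.

\begin{prop}\label{prop:rough}
For every compact $D\subset\cH$ there is a compact $D'\subset\cH$ with the following property. Let $U$ be bounded and open, and let $z:U\to D$ be a measurable solution of \eqref{eq:L}. Then there is a perturbation $w$ in $U$ such that $z+w$ takes values in $D'$ and is locally constant on an open set of full measure.
\end{prop}

\begin{proof}
\textit{Step 1. Layers of high pressure.}
Let $D_s$ be the closed $s$-neighborhood of $D$ in $Z$, and fix $r>0$ with $D_r\subset\cH$. Adding $\alpha b$ to a state, where $b:=(0,0,1,\frac12,0)$, raises $P$ by $\alpha$ and does not change $v$ or $\varepsilon$. Hence $D_r+\alpha b\subset\cH$ for all $\alpha\geq0$. If $\gamma\neq3$, the inequality $\rho\varepsilon>\rho^\gamma/(\gamma-1)$ persists on the convex hull $\co D_r$, because $\rho\varepsilon$ is linear in $z$. If $\gamma=3$, the set $\cH$ is convex. In both cases there is $J>0$ such that $\co D_r+\alpha b\subset\cH$ for all $\alpha\geq J$.

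For $c>0$ consider the vectors
$$b_\pm:=\big(c^{-2},\ \pm c^{-1},\ 1,\ \tfrac12,\ \pm\tfrac c2\big)\in\Lambda,$$
for which $f(x\mp ct)b_\pm$ solves \eqref{eq:L} for any bounded $f$. Consider also the convex sets
$$G[a,a']:=\{\alpha_+b_++\alpha_-b_-\,:\,\alpha_\pm\geq0,\ a\leq\alpha_++\alpha_-\leq a'\}.$$
As $c\to\infty$ the first four components of $b_\pm$ tend to those of $b$, and the fifth is irrelevant for membership in $\cH$. We may therefore fix $c$ so large that
$$D':=\big(D_r+G[0,4J]\big)\cup\big(\co D_r+G[J,4J]\big)\subset\cH.$$
For $0\leq s\leq r$, we call a solution $z$ of \eqref{eq:L} \textit{$s$-good} if almost every point has a neighborhood in which one of the following holds:
\begin{enumerate}[(I)]
\item $z-g\in D_s$ a.e., for some continuous function $g$ with values in $G[0,4J]$;
\item $z\in\co D_s+G[J,4J]$ a.e.
\end{enumerate}
Good solutions take values in $D'$, and the given solution is $0$-good.

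\medskip
\textit{Step 2. Making a good solution constant on half of a disc.}
Let $z$ be $s$-good and let $s<s'\leq r$. We claim that for almost every point, and every sufficiently small disc $B$ centered at it, there is a perturbation $w$ in $B$ such that $z+w$ is $s'$-good and is constant on each of finitely many disjoint discs or parallelograms of total area at least $|B|/2$.

Put $\eta:=(s'-s)/3$. We work at a Lebesgue point of $z$ near which (I) or (II) holds. Let $\chi$ be a dilate of a fixed cutoff, equal to $1$ on a disc of area $\frac34|B|$.

If (II) holds near the point, take $w=T_\chi(\bar z-z)$, where $\bar z$ is the mean of $z$ on $B$. For small $B$, Lemma \ref{lem:cutoff}(b) shows that $z+w$ is within $\eta$ of $(1-\chi)z+\chi\bar z$. By convexity it satisfies (II) with $s'$. It equals $\bar z$ on the disc where $\chi=1$, so the claim holds in this case.

Otherwise (I) holds, and $g\in G[0,J]$ at the point, since a larger value of $\alpha_++\alpha_-$ would give (II) nearby. Hence $g\in G[0,2J]$ on $B$ if $B$ is small. Fix $0<\tau<\frac1{10}$ with $J\tau|b_++b_-|<\eta$, and define
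$$
\Sigma_\pm:=\{\dist(n(x\mp ct),\mathbb{Z})<\tau/2\},\qquad
y_n:=J\sum_\pm(\mathbf{1}_{\Sigma_\pm}-\tau)b_\pm.
$$
These fields solve \eqref{eq:L} and tend weakly* to zero. For large $n$, the field $z+T_\chi y_n$ satisfies (I) with $s'$ away from the edges of the strips, with $g$ replaced by $g+\chi J\sum_\pm\mathbf{1}_{\Sigma_\pm}b_\pm$.

The midlines of the strips divide the plane into parallelograms $\Pi'$. Removing the closed strips from $\Pi'$ leaves a parallelogram $\Pi\Subset\Pi'$ of area $(1-\tau)^2|\Pi'|$. All the pairs $(\Pi,\Pi')$, for all $n$, are translates of dilates of a single pair. We choose cutoffs $\chi'$ in $\Pi'$ accordingly, with $\chi'=1$ on $\Pi$. Now let $\bar z$ denote the mean of $z$ on $\Pi'$. We select those $\Pi'$ which lie in the disc where $\chi=1$ and satisfy
$$(1+C)\Big(\frac{1}{|\Pi'|}\int_{\Pi'}|z-\bar z|^3\Big)^{1/3}<\eta,$$
where $C$ is the constant of Lemma \ref{lem:cutoff}(b) for $(\Pi',\chi')$. The cell averages of $z$ converge to $z$ locally in $L^3$ as $n\to\infty$. So for large $n$ the selected parallelograms $\Pi$ have total area at least $|B|/2$. We set
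$$w:=T_\chi y_n+\sum_{\Pi'\text{ selected}}T_{\chi'}(\bar z-z).$$
On a selected $\Pi$, the field $z+w$ is the constant $\bar z-J\tau(b_++b_-)$. This constant is within $2\eta$ of $D_s+G[0,2J]$, so (I) holds there with $s'$. On $\Pi'\setminus\overline\Pi$, the field $z+w$ is within $2\eta$ of
$$
(1-\chi')z+\chi'\bar z+J\sum_\pm\mathbf{1}_{\Sigma_\pm}b_\pm\ \in\ \co D_s+G[0,2J]+G[J,2J],
$$
so (II) holds there with $s'$. This proves the claim.

\medskip
\textit{Step 3. Exhaustion.}
Fix $0=s_0<s_1<\cdots<r$. By Step 2 and Vitali's theorem, a perturbation on finitely many disjoint discs makes the solution $s_1$-good, and constant on finitely many discs and parallelograms of total area at least $|U|/4$. We remove their closures from $U$ and repeat the construction on the remaining open set with $s_2$, and so on. After $j$ steps the remaining area is at most $(3/4)^j|U|$, and all the fields take values in $D'$. Hence they converge boundedly a.e., and the limit has the required properties.
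\end{proof}

\subsection{The weak closure}

We can now combine the previous results.

\begin{proof}[Proof of Theorem \ref{thm:relax}]
Let $z$ be a strict subsolution with values in a compact set $D\subset\cH$. By Corollary \ref{cor:split}, the set $D'$ of Proposition \ref{prop:rough} is contained in some $\cO_M$. Intersect $\Omega$ with the open squares of a grid of mesh $1/n$. On each piece apply Proposition \ref{prop:rough} and then Proposition \ref{prop:CI}. This gives solutions $z_n$ with values in $K_M$ such that $z_n-z$, extended by zero, solves \eqref{eq:L} in $\R^2$ and has mean zero on every square. Hence $z_n\rightharpoonup z$.

Let now $z$ be any subsolution, and put
$$d:=\big(0,\,0,\,1,\,\tfrac12+\tfrac{3-\gamma}{2}\eta,\,0\big).$$
Adding $\tau d$ to a state replaces $(v,P,\varepsilon)$ by $(v,P+\tau,\varepsilon+\tau\eta v)$. Choose $\eta>0$ so small that $\eta v<\tilde e'(P+1)$ on the essential range of $z$, which is a compact subset of $\overline{\cH}$. Then $z+\tau d$ is a strict subsolution for $0<\tau<1$, and it converges uniformly to $z$ as $\tau\to0$. So every set which contains the solutions and is closed under $\rightharpoonup$ contains all subsolutions.

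It remains to check that the set of subsolutions is closed. Let $z_n\rightharpoonup z$ be subsolutions. The limit solves \eqref{eq:L}. By the first two equations in \eqref{eq:L} and the div-curl lemma \cite{Tartar79}, $\rho_nS_n-m_n^2\to\rho S-m^2$ weakly*. Therefore the Young measure of a subsequence satisfies the hypotheses of Lemma \ref{lem:necessary} at almost every point, and $z\in\overline{\cH}$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:any}]
Let $x=x_0$ be the left side of the rectangle. We define $m:=\rho u$, $\varepsilon:=2e(1/\rho)$ and
$$
S:=J-\int_{x_0}^x\partial_tm\dif x',\qquad
E:=\frac{S+(3-\gamma)\rho\varepsilon}{2},\qquad
Q:=-\int_{x_0}^x\partial_tE\dif x'.
$$
This field solves \eqref{eq:L}. If the constant $J$ is large, it satisfies \eqref{eq:H} on the whole rectangle. It is then a strict subsolution, and Theorem \ref{thm:relax} applies.
\end{proof}

\section{The case of a shock}\label{sec:shock}

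In this section we prove Theorem \ref{thm:shock}. Let $z_\pm\in K$ be the two states, let $s$ be the speed of the shock, and put $z_s:=z_\pm$ for $\pm(x-st)>0$. This field solves the first two equations in \eqref{eq:L}. An admissible shock dissipates energy at a positive rate $d_0$, that is,
$$\partial_tE_s+\partial_xQ_s=-d_0\,\partial_x\mathbf{1}_{\{x>st\}}.$$
We distribute this energy over a cone $\Omega:=\{|x|<ct\}$, with $c>|s|$ to be chosen. In the self-similar variable $\xi:=x/(ct)$ we define
$$
w:=a\left(\frac{12\xi^2-4}{c^2},\ \frac{8\xi^3}{c},\ 2+6\xi^4,\ \nu(2+6\xi^4),\ \frac{\nu c}{5}\big(24\xi^5+16\operatorname{sgn}(x-st)\big)\right)
$$
in $\Omega$, and $w:=0$ outside, where
$$\nu:=\frac{\gamma+3}{4\gamma},\qquad a:=\frac{5d_0}{32\nu c}.$$

\begin{prop}\label{prop:fan}
The field $z_s+w$ solves \eqref{eq:L} for $t>0$. If $c$ is large enough, it is a strict subsolution in $\Omega$.
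\end{prop}

\begin{proof}
Two functions of $\xi$ satisfy $\partial_tf+\partial_xg=0$ if $g'=c\xi f'$. This holds for the three pairs of components of $w$ in $\Omega\setminus\{x=st\}$. At $\xi=\pm1$ the three pairs satisfy $g=\pm cf$, which is the jump condition on $\partial\Omega$. Across $x=st$ only the last component of $w$ jumps, by $\frac{32}{5}a\nu c=d_0$. This cancels the dissipation of $z_s$.

Put $\tau:=a(2+6\xi^4)\in[2a,8a]$. Since $2\nu-1=\frac{3-\gamma}{2\gamma}$, the field $z_s+w$ satisfies the identity in \eqref{eq:H} with $\rho\varepsilon=\rho_\pm e(v_\pm)+\frac{\tau}{2\gamma}$. As $c\to\infty$ we have $a\to0$, $v=v_\pm+o(a)$ and $P=p(v_\pm)+\tau+o(a)$, uniformly in $\Omega$. Therefore
$$
e(v)=e(v_\pm)+o(a),\qquad
\varepsilon=e(v_\pm)+\frac{v_\pm\tau}{2\gamma}+o(a),\qquad
\tilde e(P)=e(v_\pm)+\frac{v_\pm\tau}{\gamma}+o(a).
$$
For large $c$, both inequalities in \eqref{eq:H} hold with a uniform margin.
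\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shock}]
Take $c$ so large that Proposition \ref{prop:fan} applies and $\Omega$ meets $O$. Choose a small disc $B$ in $O\cap\Omega$ on which $z:=z_s+w$ is continuous, and let $\bar z$ be its value at the center. Adding $T_\chi(\bar z-z)$ makes $z$ equal to $\bar z$ on a smaller disc. By Lemma \ref{lem:cutoff}(b), the subsolution stays strict if $B$ is small.

Fix $z_*\in\cH$ with density $\rho_*$ and momentum $\rho_*u_*$. The cone $\Lambda$ spans $Z$, because it contains the vectors $(1,\sigma,\sigma^2,\frac12\sigma^2,\frac12\sigma^3)$ for $\sigma\in\R$, and also $(0,0,0,1,0)$ if $\gamma\neq3$. As $\cH$ is open and connected, $\bar z$ is joined to $z_*$ by a polygonal path in $\cH$ whose edges have directions in $\Lambda$. We extend the first edge slightly beyond $\bar z$ and apply Corollary \ref{cor:wave}. This yields a strict subsolution which equals the second vertex on a smaller disc. After finitely many such steps we have a strict subsolution in $\Omega$ which equals $z_*$ on a disc $B_*\Subset O\cap\Omega$.

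We apply Theorem \ref{thm:relax} separately in $B_*$ and in $\Omega\setminus\overline{B_*}$. The result is a solution of \eqref{eq:E} for $t>0$. It is bounded and equals $z_\pm$ outside $\Omega$, so it attains the Riemann datum strongly in $L^1$. Since perturbations have mean zero, its average over $B_*$ is $z_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CVY24} R.~M. Chen, A.~F. Vasseur, and C.~Yu. Non-uniqueness for continuous solutions to 1D hyperbolic systems. arXiv:2407.02927, 2024.

\bibitem{CDK15} E.~Chiodaroli, C.~De Lellis, and O.~Kreml. Global ill-posedness of the isentropic system of gas dynamics. \emph{Comm. Pure Appl. Math.}, 68:1157--1190, 2015.

\bibitem{DS09} C.~De Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.}, 170:1417--1436, 2009.

\bibitem{DiPerna83} R.~J. DiPerna. Convergence of the viscosity method for isentropic gas dynamics. \emph{Comm. Math. Phys.}, 91:1--30, 1983.

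\bibitem{DiPerna85} R.~J. DiPerna. Compensated compactness and general systems of conservation laws. \emph{Trans. Amer. Math. Soc.}, 292:383--420, 1985.

\bibitem{JT22} C.~J.~P. Johansson and R.~Tione. $T_5$ configurations and hyperbolic systems. \emph{Commun. Contemp. Math.}, doi:10.1142/S021919972250081X; arXiv:2208.10979.

\bibitem{KMS03} B.~Kirchheim, S.~M\"uller, and V.~\v{S}ver\'ak. Studying nonlinear PDE by geometry in matrix space. In \emph{Geometric analysis and nonlinear partial differential equations}, pages 347--395. Springer, 2003.

\bibitem{Krupa26} S.~G. Krupa. The computational ansatz for convex integration of hyperbolic systems and a resolution of the Strong Trace Conjecture. arXiv:2609.09353, 2026.

\bibitem{KS22} S.~G. Krupa and L.~Sz\'ekelyhidi, Jr. Nonexistence of $T_4$ configurations for hyperbolic systems and the Liu entropy condition. arXiv:2211.14239, 2022.

\bibitem{LPS96} P.-L. Lions, B.~Perthame, and P.~E. Souganidis. Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates. \emph{Comm. Pure Appl. Math.}, 49:599--638, 1996.

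\bibitem{LPT94} P.-L. Lions, B.~Perthame, and E.~Tadmor. Kinetic formulation of the isentropic gas dynamics and $p$-systems. \emph{Comm. Math. Phys.}, 163:415--431, 1994.

\bibitem{LP19} A.~Lorent and G.~Peng. Null Lagrangian measures in subspaces, compensated compactness and conservation laws. \emph{Arch. Ration. Mech. Anal.}, 234:857--910, 2019.

\bibitem{LP20} A.~Lorent and G.~Peng. On the rank-1 convex hull of a set arising from a hyperbolic system of Lagrangian elasticity. \emph{Calc. Var. Partial Differential Equations}, 59:156, 2020.

\bibitem{LP26} A.~Lorent and G.~Peng. Convex integration solutions to the $p$-system with one entropy. arXiv:2612.47080, 2026.

\bibitem{Muller99} S.~M\"uller. Variational models for microstructure and phase transitions. In \emph{Calculus of variations and geometric evolution problems}, Lecture Notes in Math. 1713, pages 85--210. Springer, 1999.

\bibitem{MS03} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math.}, 157:715--742, 2003.

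\bibitem{Sz11} L.~Sz\'ekelyhidi, Jr. Weak solutions to the incompressible Euler equations with vortex sheet initial data. \emph{C. R. Math. Acad. Sci. Paris}, 349:1063--1066, 2011.

\bibitem{Tartar79} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol.~IV}, pages 136--212. Pitman, 1979.

\end{thebibliography}

\end{document}
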